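\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vv}[1]{\mathbf{#1}}
\begin{document}
\title{The linear potential and its saturation in the presence of
external fields and axions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy of static charges $\pm Q$ in electrodynamics
coupled to an axion of mass $m$, keeping the full coupling
$g\phi\,\vv E\cdot\vv B$. For large charges we prove that the
classical potential is linear over a parametrically wide range of
distances, with tension exactly $Qm/g$. This tension contains no
cutoff and is the same in every constant magnetic or subcritical
electric background. For macroscopic sources the energy reduces to
that of an explicit convex electrodynamics with a limiting field, and
the potential saturates at distances of order $\sqrt{Qg/m}$. In the
lattice quantum theory the potential is at most the Coulomb energy at
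any coupling. This rules out the permanent confinement proposed earlier
for a magnetic background.
\end{abstract}
\maketitle

PACS number(s): 11.10.Ef, 11.10.Lm, 11.15.-q

\section{Introduction}

A static potential that grows linearly with distance is the usual
signal of quark confinement \cite{Wilson}. Such a potential is hard to
derive in $QCD$, so simpler theories in which a flux tube can be
controlled analytically are of interest. One candidate is a gauge field
coupled to a massive pseudoscalar by
\begin{equation}
{\cal L}_I=g\,\phi\,\vv E\cdot\vv B . \label{LI}
\end{equation}
Gaete and Guendelman \cite{GG} considered this theory to quadratic
order about a constant field strength \cite{AGS}. They reported a
Coulomb potential in an electric background. In a magnetic background
they reported a Yukawa term plus a confining linear term, whose tension
depends on an ultraviolet cutoff. The calculation was later extended to
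non-Abelian fields \cite{GS}. On the other hand, the linear response of
the magnetized vacuum, computed by Villalba-Ch\'avez, Shabad and
M\"uller \cite{VSM}, gives an anisotropic potential that decays with
distance.

Less is known beyond quadratic order. Ooguri and Oshikawa \cite{OO}
showed that an electric field above $E_c=m/g$ is unstable, and that in
a slab it is screened down to $E_c$ while a magnetic field appears (see
also \cite{Imaeda}). The instability has since been studied around
charged black holes \cite{Boskovic} and related to linking numbers
\cite{YY}. We are not aware of a determination of the potential between
localized charges in the full theory. That problem is not convex, and
the induced magnetic flux has to close on itself.

Here we attack it by matching upper and lower bounds. For charges
$\pm Q$ at distance $L$, define
\begin{equation}
E_c=\frac mg,\qquad \sigma=QE_c,\qquad
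r_c=\sqrt{\frac{Q}{4\pi E_c}} . \label{scales}
\end{equation}
Our main result is that the minimum energy $V(L)$ of the nonlinear
classical theory obeys
\begin{equation}
\frac{V(L)}{\sigma L}\longrightarrow1
\qquad\text{as}\quad L\to\infty,\quad L/r_c\to0 . \label{main}
\end{equation}
In this limit $Q$ grows, while $g$, $m$, the shape of the sources and
the background stay fixed. The background may be any magnetic field, or
any electric field weaker than $E_c$, with any orientation.

We also show how the linear regime ends. For macroscopic sources in a
magnetic background, $V$ never exceeds $\frac83\sigma r_c$, and this
constant is sharp at zero field. In the lattice quantum theory $V$ is
bounded uniformly in $L$ and in the volume, at every coupling. The
model therefore has a linear potential, but it is a nonlinear effect of
finite range, and the permanent confinement of Ref.~\cite{GG} does not
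occur.

\section{Interaction energy}

The model is
\begin{equation}
{\cal L}=\tfrac12(\vv E^2-\vv B^2)+\tfrac12\partial_\mu\phi\,
\partial^\mu\phi-\tfrac12m^2\phi^2+g\phi\,\vv E\cdot\vv B-A_0\rho ,
\end{equation}
with $g,m>0$. We write $\vv E=\vv E_0+\vv e$ and
$\vv B=\vv B_0+\vv b$. At least one of the constant vectors
$\vv E_0,\vv B_0$ vanishes, and $E_0<E_c$. The sources are
\begin{equation}
\rho(\vv x)=Q\,[f(\vv x+\vv L/2)-f(\vv x-\vv L/2)],\qquad
\vv L=L\vv n,\quad |\vv n|=1 .
\end{equation}
The profile $f\ge0$ has unit integral and vanishes for
$r=|\vv x|>\ell$, and $\sqrt f$ is Lipschitz. Unless stated otherwise,
integrals are over $\mathbb R^3$. We set
\begin{equation}
\mu^2=\int|\nabla\sqrt f|^2,\qquad R=\frac L2+\ell,\qquad
\xi^2=\frac{2R^3}{3r_c^2L}=\frac{8\pi E_c^2R^3}{3\sigma L}.
\label{xi}
\end{equation}
For example, $\sqrt f\propto\sin(\pi r/\ell)/r$ has $\mu=\pi/\ell$.

The fields satisfy the constraints
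\begin{equation}
\nabla\cdot\vv b=0,\qquad
\nabla\cdot(\vv e+g\phi\vv B)=\rho . \label{gauss}
\end{equation}
For localized fields these give $\int\vv b=0$ and
$\int(\vv e+g\phi\vv B)=Q\vv L$, which fixes the cross terms with the
background. The kinetic energy of $\phi$ is least at $\dot\phi=0$. The
energy relative to the background is then
\begin{equation}
H=\frac12\int\left(\vv e^2+\vv b^2+|\nabla\phi|^2+m^2\phi^2\right)
+\vv E_0\cdot\Big(Q\vv L-g\int\phi\,\vv b\Big). \label{H}
\end{equation}
We define $V(L)$ as the minimum of (\ref{H}) over square integrable
$\vv e,\vv b,\phi,\nabla\phi$ that obey (\ref{gauss}). It includes the
self-energies. The minimum is attained, because the quadratic form in
(\ref{H}) is positive definite and (\ref{gauss}) survives weak limits
($\phi$ converges strongly on bounded sets by Rellich's theorem).

All our classical lower bounds come from one inequality. Let $a$ be a
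Lipschitz function with $a=O(1/r)$ and
$\vv w\equiv-\nabla a=O(1/r^2)$. Gauss's law gives
$\int\rho a=\int\vv w\cdot(\vv e+g\phi\vv B)$. Using
$\frac12\vv e^2\ge\vv w\cdot\vv e-\frac12\vv w^2$ and dropping
$|\nabla\phi|^2$, we get
\begin{align}
H\ge{}&Q\vv E_0\cdot\vv L+\int\left(\rho a-\tfrac12\vv w^2\right)
\nonumber\\
&+\int\left[\tfrac12\vv b^2+\tfrac12m^2\phi^2
-g\phi(\vv E_0+\vv w)\cdot\vv b-g\phi\,\vv w\cdot\vv B_0\right].
\end{align}
We minimize the last integrand pointwise, first over $\vv b$ and then
over $\phi$. If $|\vv E_0+\vv w|<E_c$ everywhere, this yields
\begin{equation}
V\ge Q\vv E_0\cdot\vv L+\int\left[\rho a-\frac{\vv w^2}2
-\frac{(\vv w\cdot\vv B_0)^2}{2(E_c^2-|\vv E_0+\vv w|^2)}\right].
\label{dual}
\end{equation}
When $\vv B_0=0$ the last term is absent, and
$|\vv E_0+\vv w|\le E_c$ suffices.

\subsection{Magnetic case}

Let $\vv E_0=0$. The quadratic approximation drops $g\phi\vv b$ from
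(\ref{gauss}). Its minimum has $\vv b=0$, and the Cauchy--Schwarz
inequality for each Fourier mode gives
\begin{equation}
V_2=\frac12\int\frac{d^3q}{(2\pi)^3}\,
\frac{|\hat\rho(\vv q)|^2}
{\vv q^2+g^2(\vv q\cdot\vv B_0)^2/(\vv q^2+m^2)} . \label{V2}
\end{equation}
This kernel is the known linear response \cite{VSM}. Fields with
$\vv b=0$ are admissible in the full theory, so $V\le V_2\le V_C$. Here
$V_C$ is the Coulomb energy of $\rho$, which is bounded in $L$.

The zero-point energy of a quadratic theory does not depend on $\rho$,
so $V_2$ is also the exact quantum potential of the truncated model.
The linear term of Ref.~\cite{GG} was computed in a state whose flux
follows a prescribed line. Gauss's law fixes only the longitudinal part
of the flux, so the energy of that state is only an upper bound. We now
restore the term $g\phi\vv b$.

{\it Lower bound.} For $0<\theta<1$ take
$a=-\theta E_c(\vv n\cdot\vv x)\min(1,R^2/r^2)$. Both sources lie in
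$r\le R$, so $\int\rho a=\theta\sigma L$. Moreover
$|\vv w|=\theta E_c\min(1,R^2/r^2)$, so
$\frac12\int\vv w^2=\theta^2\xi^2\sigma L$. Put $\eta=1-\theta$ and
note that $\theta^2/(1-\theta^2)\le1/(2\eta)$. Then (\ref{dual}) gives
\[
\frac V{\sigma L}\ge1-\eta-\xi^2-\frac{\xi^2B_0^2}{2\eta E_c^2}.
\]
We choose $\eta=\xi B_0/(\sqrt2E_c)$, or let $\eta\to0$ if $B_0=0$, and
obtain
\begin{equation}
V(L)\ge\sigma L\Big(1-\xi^2-\sqrt2\,\xi\,\frac{B_0}{E_c}\Big).
\label{low}
\end{equation}
If this choice has $\eta\ge1$, then (\ref{low}) follows from $V\ge0$.

{\it Upper bound.} We construct a tube that screens the charges
exactly. Choose a unit vector $\vv t$ orthogonal to $\vv n$ and to
$\vv B_0$, and let $\chi=k\,\vv t\cdot\vv x+\delta$. For a function $u$
and a constant vector $\vv v\perp\vv t$, define the divergence-free
field
\begin{align}
\vv C[u,\vv v]&=\nabla\times\left(k^{-1}u\sin\chi\;
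\vv v\times\vv t\right)\nonumber\\
&=u\cos\chi\;\vv v+\frac{\sin\chi}{k}
\left[(\vv t\cdot\nabla u)\vv v-(\vv v\cdot\nabla u)\vv t\right].
\label{C}
\end{align}
The square bracket has length at most $|\vv v||\nabla u|$ and is
orthogonal to $\nabla u$. Hence
\begin{equation}
\vv C[u,\vv n]\cdot\nabla(u\cos\chi)
=(\cos^2\chi+\sin^2\chi)\,u\,\vv n\cdot\nabla u
=\tfrac12\,\vv n\cdot\nabla u^2 \label{id}
\end{equation}
for every $k$. The pairing of a sine with a cosine to cancel
oscillations goes back to Nash \cite{Nash}. Now take
\begin{equation}
\phi=\alpha u\cos\chi,\qquad \vv b=\beta\,\vv C[u,\vv n],\qquad
\vv e=g\alpha\,\vv C[u,\vv B_0]-g\phi\vv B_0 , \label{tube}
\end{equation}
with
\begin{equation}
u^2(\vv x)=\int_{-L/2}^{L/2}f(\vv x-y\vv n)\,dy,\qquad
g\alpha\beta=2Q .
\end{equation}
We have $Q\,\vv n\cdot\nabla u^2=\rho$, so (\ref{id}) gives
$\nabla\cdot(g\phi\vv b)=\rho$. Since $\vv e+g\phi\vv B_0$ is a curl,
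the constraints (\ref{gauss}) hold exactly.

Clearly $\int u^2=L$, and Cauchy--Schwarz in $y$ gives
$\int|\nabla u|^2\le\mu^2L$. The minimum $V$ is at most the average of
$H$ over the phase $\delta$. Therefore
$V\le\frac14L(\alpha^2X+\beta^2Y)$, where
\begin{equation}
X=m^2+\mu^2+k^2+\frac{g^2B_0^2\mu^2}{k^2},\qquad
Y=1+\frac{\mu^2}{k^2}.
\end{equation}
The best ratio $\alpha/\beta$ gives $V\le(QL/g)\sqrt{XY}$. With
$M^2=m^2+\mu^2+g^2B_0^2$ and $k^2=\mu M$ one finds
$XY=m^2+2\mu M+2\mu^2+g^2B_0^2\mu^2/M^2$. Thus, for all $Q$ and $L$,
\begin{equation}
V(L)\le\tau(\mu)\,\sigma L,\qquad
\tau(\mu)=\Big(1+\frac{2\mu M+3\mu^2}{m^2}\Big)^{1/2}. \label{up}
\end{equation}

For wide sources $\tau$ is already close to 1. For narrow sources we
let the tube widen. Let $z=\vv n\cdot\vv x$ and $L>4\ell$. In the
region $|z|\le L/2-\ell$ we have $u=u_0(\vv x_\perp)$, and the fields
(\ref{tube}) take the form $\phi_0(\vv x_\perp)$ and
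$b_0(\vv x_\perp)\vv n$. Fix $S>1$. Let $s(z)$ equal $S$ for
$|z|\le L/2-2\ell$, equal 1 for $|z|\ge L/2-\ell$, and be linear in
between. In that region replace the fields by
\begin{equation}
\phi=\phi_0\Big(\frac{\vv x_\perp}s\Big),\qquad
\vv b=\frac1{s^2}\,b_0\Big(\frac{\vv x_\perp}s\Big)
\Big(\vv n+\frac{\vv x_\perp}s\frac{ds}{dz}\Big).
\end{equation}
Differentiation shows that $\nabla\cdot\vv b=0$ and
$\vv b\cdot\nabla\phi=0$ there. Both $\phi$ and $\vv n\cdot\vv b$ match
across the junctions, so $\nabla\cdot(g\phi\vv b)=\rho$ still holds.

Where $s=S$, the new fields again have the form (\ref{tube}), with
\[
u'=S^{-1}u_0(\vv x_\perp/S),\qquad k'=k/S,\qquad \alpha'=S\alpha,
\qquad \beta'=\beta/S .
\]
We satisfy (\ref{gauss}) by taking
$\vv e=g\alpha'\vv C'[\zeta u',\vv B_0]-g\phi\vv B_0$, where
$\zeta=(s-1)/(S-1)$ and $\vv C'$ has wave number $k'$. Per unit length,
the central part obeys the previous estimate with $\mu/S$ in place of
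$\mu$, and we choose the primed parameters optimally. The two ends have
shapes independent of $L$ and $Q$, and amplitudes proportional to
$\sqrt Q$. Consequently
\begin{equation}
V(L)\le\tau(\mu/S)\,\sigma L+c_S\,Q , \label{up2}
\end{equation}
where $c_S$ does not depend on $Q$ or $L$.

When $L\to\infty$ and $L/r_c\to0$ we have $\xi\to0$. Combining
(\ref{low}) with (\ref{up2}), and then letting $S\to\infty$, we arrive
at
\begin{equation}
V(L)=\frac{Qm}{g}\,L\,[1+o(1)], \label{linear}
\end{equation}
which is (\ref{main}).

An energy density linear in the flux is known to give a linear lower
bound in dielectric models of confinement \cite{Adler}, where the
dielectric law is an input. Here that law is generated by the fields
(\ref{tube}). They form layers in which $\phi$ and $\vv n\cdot\vv b$
change sign together. The magnetic flux returns through adjacent
layers, while the polarization $g\phi\vv b$ adds up.

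{\it Saturation.} To reach $L\sim r_c$ we consider macroscopic sources
$\rho_\lambda(\vv x)=\lambda^{-1}\rho(\vv x/\lambda)$, for which $L$,
$\ell$ and $r_c$ are all multiplied by $\lambda$. Evaluating the fields
at $\vv x/\lambda$ preserves (\ref{gauss}). It multiplies the gradient
term of $H$ by $\lambda$ and the other terms by $\lambda^3$. Hence
\[
V_\infty=\lim_{\lambda\to\infty}\lambda^{-3}V[\rho_\lambda]
\]
exists, and equals the infimum of $H$ without the gradient term. We
claim that
\begin{equation}
V_\infty=\inf\int\left[\tfrac12(\vv e^2+\vv b^2+m^2\phi^2)
+E_c|\vv P|\right], \label{relax}
\end{equation}
where the infimum is over $\vv e,\vv b,\phi\in L^2$ and $\vv P\in L^1$
with $\nabla\cdot\vv b=0$ and
$\nabla\cdot(\vv e+g\phi\vv B+\vv P)=\rho$. The choice $\vv P=0$ shows
that the right side is at most $V_\infty$. For the converse we trade
$\vv P$ for fine layers, following the lamination method of the
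calculus of variations \cite{Dacorogna}. There are three steps.

First, approximate $\phi$ and $\vv b$ in $L^2$ by smooth compactly
supported $\phi'$ and $\vv b'$, with $\nabla\cdot\vv b'=0$. Let $J$ be
a mollifier and $\vv E_C$ the Coulomb field of $\rho$. The constraint
is preserved if we set
\[
\vv P'=J(g\phi\vv b+\vv P)-g\phi'\vv b',\qquad
\vv e'=J(\vv e+g\phi\vv B_0)-g\phi'\vv B_0+\vv E_C-J\vv E_C .
\]
These tend to $\vv P$ in $L^1$ and to $\vv e$ in $L^2$. We may
therefore assume that $\phi,\vv b$ are smooth and compactly supported,
and that $\vv P\in L^1\cap L^2$.

Second, approximate $\vv P$ in $L^1\cap L^2$ by a finite sum
$\sum_j\vv n_ju_j^2$, and absorb the error in $\vv e$. The $\vv n_j$
are constant unit vectors and the $u_j$ are smooth. They are supported
in disjoint cubes, so small that $\vv B$ differs in cube $j$ from a
constant $\vv B_j$ by less than $\eta$.

Third, in cube $j$ choose $\vv t\perp\vv n_j,\vv B_j$, and add to
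$\phi$ and $\vv b$ the fields
\[
\tilde\phi=\alpha u_j\cos\chi,\qquad
\tilde{\vv b}=\beta\,\vv C[u_j,\vv n_j],\qquad
\beta=m\alpha=\sqrt{2E_c}.
\]
Since $g\alpha\beta=2$, Eq.~(\ref{id}) shows that
$g\tilde\phi\tilde{\vv b}$ has the same divergence as $\vv P$, and so
replaces it. The cross terms $g\phi\tilde{\vv b}+g\tilde\phi\vv B$
equal the curls
$g\beta\vv C[\phi u_j,\vv n_j]+g\alpha\vv C[u_j,\vv B_j]$ up to a
remainder, which we subtract from $\vv e$. The total $L^2$ norm of the
remainder is at most $O(1/k)+g\alpha\eta(\int|\vv P|)^{1/2}$. As
$k\to\infty$ the oscillating terms in the energy integrate to zero, and
$\frac12\int(\tilde{\vv b}^2+m^2\tilde\phi^2)\to E_c\int|\vv P|$. Since
$\eta$ is arbitrary, (\ref{relax}) follows.

Now put $\vv D=\vv e+g\phi\vv B+\vv P$ and minimize pointwise over
$\vv e,\phi,\vv P$ at fixed $\vv D$ and $\vv B$. This is an infimal
convolution, so the Legendre transforms of the three terms add. We find
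\begin{equation}
V_\infty=\inf_{\substack{\nabla\cdot\vv D=\rho\\ \nabla\cdot\vv b=0}}
\int\left\{\frac{\vv b^2}2+\max_{|\vv w|\le E_c}
\Big[\vv w\cdot\vv D-\frac{\vv w^2}2
-\frac{(\vv w\cdot\vv B)^2}{2E_c^2}\Big]\right\}. \label{convex}
\end{equation}
For each $|\vv w|\le E_c$ the integrand is convex in $(\vv D,\vv b)$,
and hence so is the maximum. Macroscopic charges are thus described
exactly by a convex electrodynamics with a limiting electric field, as
in the theory of Born and Infeld \cite{BI}.

Setting $\vv b=0$ and dropping the last term of (\ref{convex}) gives
$V_\infty\le\inf\int h(\vv D)$, where
\[
h(\vv D)=\tfrac12\vv D^2\quad(|\vv D|\le E_c),\qquad
h(\vv D)=E_c|\vv D|-\tfrac12E_c^2\quad(|\vv D|\ge E_c).
\]
This $h$ is the energy density of the uniform slab of Ref.~\cite{OO}.
For $\vv B_0=0$ the inequality is an equality, because
$(\vv w\cdot\vv b)^2\le E_c^2\vv b^2$. A magnetic background can
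therefore only lower $V_\infty$.

We next use Fenchel duality \cite{ET}. For a continuous convex
functional $F\ge0$ on a Hilbert space and a closed subspace $Z$, it
states that
$\inf_{\vv D_0+Z}F=\max_{\vv w\perp Z}[(\vv w,\vv D_0)-F^*(\vv w)]$.
Taking for $Z$ the divergence-free fields in $L^2$, we get
\[
V_\infty\le\max_{|\nabla a|\le E_c}
\int\left(\rho a-\tfrac12|\nabla a|^2\right),
\]
with $a\to0$ at infinity. Split $a=a_+-a_-$ into its positive and
negative parts. Then $\int\rho a\le Q\max a_++Q\max a_-$. Let $\vv D_*$
be the Coulomb field of a point charge $Q$ placed where $a_+$ is
largest. We have
\[
Q\max a_+-\tfrac12\int|\nabla a_+|^2
=\int\left(-\vv D_*\cdot\nabla a_+-\tfrac12|\nabla a_+|^2\right)
\le\int h(\vv D_*)=\tfrac43\sigma r_c ,
\]
where $r<r_c$ contributes $\frac56\sigma r_c$ and $r>r_c$ contributes
$\frac12\sigma r_c$. The same holds for $a_-$. Hence, for all $L$ and
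$\vv B_0$,
\begin{equation}
V_\infty(L)\le\sigma\min\left(L,\tfrac83r_c\right), \label{plateau}
\end{equation}
the first bound being the limit of (\ref{up}).

For $\vv B_0=0$ and $L\ge2r_c$, insert in (\ref{dual}) the function
$a=A(|\vv x+\vv L/2|)-A(|\vv x-\vv L/2|)$. Here
$A(r)=\int_r^{L/2}\min(E_c,Q/4\pi y^2)\,dy$ for $r<L/2$, and $A=0$
otherwise. Using $\int\rho a\ge2QA(0)-2\sigma\ell$ we find
\begin{equation}
V_\infty(L)\ge\sigma\Big(\frac83r_c-\frac{2r_c^2}L-2\ell\Big).
\end{equation}
At zero field and for $\ell\ll r_c\ll L$, the potential therefore
levels off at $\frac83\sigma r_c$, which is proportional to $Q^{3/2}$.

{\it Quantum theory.} It remains to ask whether quantum fluctuations
can make the string permanent. On a periodic cubic lattice of $N^3$
sites and unit spacing, with real link variables $A_l$, take
\begin{equation}
\hat H=\frac12\sum_l(\Pi_l-g\bar\phi_l\bar B_l)^2
+\frac12\sum_pb_p^2
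+\frac12\sum_x\left(\pi_x^2+|\nabla\phi_x|^2+m^2\phi_x^2\right).
\end{equation}
Here $b$ is the lattice curl of $A$, $\Pi_l=i\partial/\partial A_l$,
and $\pi$ is conjugate to $\phi$. The quantities $\bar\phi_l$ and
$\bar B_l$ are any translation-covariant local averages of $\phi$ and
of the component of $\vv B_0+\vv b$ along $l$.

Since $\hat H$ contains $A$ only through $b$, the uniform and
longitudinal parts of $\Pi$ are conserved. The uniform part vanishes in
the magnetic case. Gauss's law sets the longitudinal part equal to the
lattice Coulomb field $E^C$. On wave functions of $\phi$ and of the
transverse field $A^T$ we then have
\begin{equation}
\hat H_\rho=\hat H_0+\sum_lE^C_l\hat E_l+\frac12\sum_l(E^C_l)^2,
\qquad \hat E_l=\Pi^T_l-g\bar\phi_l\bar B_l . \label{Hrho}
\end{equation}
The quantum potential is
$V_q=\inf{\rm spec}\,\hat H_\rho-\inf{\rm spec}\,\hat H_0$.

Take any state and average the expectation of (\ref{Hrho}) over its
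lattice translates. The expectation of $\hat H_0$ is unchanged. That of
$\hat E$ becomes a uniform field, which is orthogonal to the gradient
$E^C$. Hence $V_q\le\frac12\sum(E^C)^2$. This is Zwanziger's
variational argument \cite{Zwanziger}, adapted to the axion vertex.

For a lower bound, use the representation in which $A^T$ and $\pi$ are
diagonal. There $\hat E_l=-iX_l$, with $X_l$ a real vector field on
configuration space. The operators $\phi_x$ and $\nabla\phi_x$ have the
same form. For real $c$ we have
$|\psi|\,X|\psi|={\rm Re}\,[\bar\psi(X+ic)\psi]$, and therefore
$\big|X|\psi|\big|\le|(X+ic)\psi|$. Applying this to each square in
$\hat H_\rho$ gives
$\langle\psi,\hat H_\rho\psi\rangle\ge
\langle|\psi|,\hat H_0|\psi|\rangle$, so $V_q\ge0$. This is the
diamagnetic argument of Ref.~\cite{Simon}.

Finally, for point charges $\pm Q$ we have $|\hat\rho|\le2Q$. At
momentum $2\pi\vv j/N$ the lattice Laplacian has modulus at least
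$16\,\vv j^2/N^2$, and $\sum_{\vv j\neq0}|\vv j|^{-2}\le13N$ over the
Brillouin zone. Restoring the lattice spacing $d$, we conclude that
\begin{equation}
0\le V_q(L)\le V_C^{\rm lat}(L)\le\frac{2Q^2}{d} \label{quantum}
\end{equation}
for all $g$, $m$, $\vv B_0$, $L$ and $N$. The asymptotic string tension
is exactly zero at every value of the cutoff.

\subsection{Electric case}

We turn to $\vv B_0=0$, with $\Delta\equiv E_c-E_0>0$. Suppose first
that the charges are weak enough for $|\vv E_0+\vv E_C|\le E_c$ to hold
everywhere. Then the Coulomb potential of $\rho$ is an allowed choice
of $a$ in (\ref{dual}). The resulting bound is attained by
$\vv e=\vv E_C$, $\phi=0$, $\vv b=0$. Hence
\begin{equation}
V(L)=V_C(L)+Q\vv E_0\cdot\vv L . \label{coul}
\end{equation}
The last term is the energy of the dipole in the applied field. Under
this condition, the Coulomb law found in Ref.~\cite{GG} is exact in the
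nonlinear classical theory.

Large charges behave differently. Let $\vv w_0=E_c\vv n-\vv E_0$ and
$R'=2E_cR/\Delta$. Let $a$ be the function $-\vv w_0\cdot\vv x$,
truncated to lie between $\pm\Delta\max(R'-r,0)$. Almost everywhere
either $\vv w=\vv w_0$ or $|\vv w|\le\Delta$, so
$|\vv E_0+\vv w|\le E_c$. The truncation is inactive for $r\le R$,
because there
\[
|\vv w_0\cdot\vv x|\le(E_c+E_0)R=\Delta(R'-R).
\]
Thus $\int\rho a=\sigma L-Q\vv E_0\cdot\vv L$. Also $|\vv w|\le2E_c$,
and $\vv w=0$ for $r>R'$. Equation (\ref{dual}) now gives
\begin{equation}
V(L)\ge\sigma L\left[1-\Big(\frac{2E_c}{\Delta}\Big)^3\xi^2\right].
\label{lowE}
\end{equation}

For the upper bound we use the tubes constructed above, with
$\vv B_0=0$. They have $\vv e=0$ and compact support, so
$g\int\phi\vv b=Q\vv L$ and the last term of (\ref{H}) vanishes. The
bounds (\ref{up}) and (\ref{up2}) therefore remain valid. Together with
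(\ref{lowE}) they give
\begin{equation}
V(L)=\frac{Qm}{g}\,L\,[1+o(1)]
\end{equation}
in the limit (\ref{main}), for every direction of $\vv L$.

On the lattice, an electric background is a fixed uniform part of
$\Pi$. It only shifts $\hat E_l$ in (\ref{Hrho}) by a uniform field, so
the upper bound in (\ref{quantum}) holds in this case too.

\section{Final Remarks}

We have shown that the classical axion--gauge field system has a linear
static potential with tension $\sigma=Qm/g$, with the explicit error
bounds (\ref{low}), (\ref{up}) and (\ref{lowE}). The tension is
proportional to $Q$ and to $1/g$. It cannot be seen in the quadratic
approximation, where the field energy is proportional to $Q^2$. A
magnetic field is essential, as Gaete and Guendelman anticipated, since
for $\vv b=0$ the problem is quadratic again. However, the relevant
field is the one generated inside the tube, and the external field
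drops out of $\sigma$. At fixed charge the potential is bounded, both
classically and in the lattice quantum theory.

These results have definite limits. The linear law is proved for the
classical theory, and we do not control radiative corrections to
$\sigma$. The window $1/m\ll L\ll r_c$ requires $Qgm\gg1$. The formulas
(\ref{convex}) and (\ref{plateau}) refer to sources whose size is a
fixed, though arbitrarily small, fraction of $r_c$. Finally, the fields
in the tube grow like $\sqrt Q$, so the quadratic axion potential of
Ref.~\cite{GG} is essential to our upper bounds. A periodic potential,
dynamical charged matter and non-Abelian fields each need a separate
analysis.

\end{document}
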